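# A short proof of the unstable intersection conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that two compacta $X$ and $Y$ admit no stable intersection in $\mathbb R^n$ if and only if $\dim X\times Y<n$. Levin proved this except when $n=5$, $\dim X=\dim Y=3$ and $\dim X\times Y=4$. Our proof needs neither his factorization theorem nor the metastable and codimension-three theorems. It also covers the exceptional case.

## Introduction

A *compactum* is a compact metric space, and all maps are continuous. Compacta $X$ and $Y$ *admit no stable intersection* in $\mathbb R^n$ if any two maps $X\to\mathbb R^n$ and $Y\to\mathbb R^n$ can be approximated arbitrarily closely by maps with disjoint images.

**Theorem A.** *Compacta $X$ and $Y$ admit no stable intersection in $\mathbb R^n$ if and only if $\dim X\times Y<n$.*

**Previous results.** The question goes back to McCullough and Rubin [MR]. Necessity of the inequality is due to Dranishnikov and West [DW]. Sufficiency was proved

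- for $2\dim X+\dim Y\le 2n-2$, by Dranishnikov, Repovš and Ščepin [DRS] and by Spież and Toruńczyk [ST];
- for $\dim X,\dim Y\le n-3$, by Dranishnikov [D2, D3];
- in all remaining cases except $n=5$, $\dim X=\dim Y=3$, $\dim X\times Y=4$, by Levin [L].

To my knowledge, Levin's is the only earlier proof of his theorem, and the exceptional case has remained open.

The difficulty is that the complement of a compactum of codimension two need not be simply connected. Levin makes it simply connected by attaching cells of dimensions 2 and 3. To handle the part of $X$ that maps to these cells, he proves a factorization theorem through 3-dimensional compacta. This uses inverse limits of Edwards–Walsh resolutions, the Dydak–Levin theorems on lens spaces [DL], and a separate construction for $\mathbb Z/p^\infty$. His proof also uses the Bockstein calculus of dimension types, Olszewski's completion theorem, the theorem on tame compacta of codimension three, and the metastable theorem for small $n$.

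**What is new.** We replace all of these tools by two short lemmas.

1. *No 3-cells are needed* (Lemma 1). Attach only 2-cells to the complement $V$, obtaining $W$, and map $X$ into the homotopy fibre of $W\to W/V$.
2. *A 2-cell can be traded for a 2-complex with a suitable abelian fundamental group* (Lemma 3). This follows from fibrewise localization.

The first lemma reduces the problem to finitely many transverse intersection points. The second lets us remove each point by Hopf's extension argument. The proof works for all $n\ge4$, including $n=5$, and for $n\le3$ general position suffices.

The two lemmas also give the following theorem, which answers Problems 3.4 and 5.1 of [L].

**Theorem B.** *Let $X$ be a finite-dimensional compactum and $V$ a connected CW complex with abelian fundamental group. If $\dim_{H_i(V)}X\le i$ for all $i\ge1$, then every map from a closed subset of $X$ to $V$ extends over $X$.*

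**Borrowed ideas.** From [L] we keep the plan of first controlling the cohomological dimension of the image of $Y$, and the idea of attaching cells to a complement. Proposition 6 is essentially [L, Proposition 4.5] when $n\ge6$. Lemma 5 is a case of Dranishnikov's generalized Eilenberg theorem [D2]. We prove both.

The Postnikov argument in Lemma 1 is modelled on [D1]. The principle that the fibre of $W\to W/V$ inherits properties of $V$ comes from Chachólski's work on cellularity; see [CSW]. Membranes like those in Lemma 4 come from work on complementary dimensions [MR, KL, DR].

## 1. Standard facts

In §§1–4 all compacta are finite-dimensional. Cohomology is Čech cohomology, homology is singular, and coefficient groups are abelian. A general reference is [D4].

Write $X\tau M$ if every map from a closed subset of $X$ to $M$ extends over $X$. This property passes to closed subsets of $X$. Our targets are CW complexes, open subsets of polyhedra with cells attached, and the usual path-space constructions on these. They have CW homotopy type and are neighbourhood extensors for compacta. By Borsuk's homotopy extension theorem, extendability of a map therefore depends only on its homotopy class.

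### Cohomological dimension

The inequality $\dim_GX\le m$ means that $H^k_c(O;G)=H^k(X,X\setminus O;G)$ vanishes for all open $O\subset X$ and all $k>m$. It suffices to check this on a base closed under finite unions (by continuity), or on one closed under finite intersections (by Mayer–Vietoris). For $m\ge1$ it is equivalent to $X\tau K(G,m)$. By Alexandroff's theorem, $\dim_{\mathbb Z}X=\dim X$.

Choose any countable base $\mathcal O$ of $X$ closed under finite unions, and define the countable groups
$$G_j(X)=\bigoplus_{O\in\mathcal O}H^j_c(O;\mathbb Z).$$
The universal coefficient formula gives:

**(F1)** $\dim_GX\le m$ if and only if $G_j(X)\otimes G=0$ for $j>m$ and $\operatorname{Tor}(G_j(X),G)=0$ for $j>m+1$.

The Künneth formula $H^k_c(O\times O')\cong\bigoplus_jH_c^{k-j}(O';H^j_c(O))$ gives:

**(F2)** $\dim X\times Y<n$ if and only if $\dim_{G_j(X)}Y\le n-1-j$ for all $j$.

In particular, if $\dim X\times Y<n$ and $\dim Y\ge1$, then $\dim X\le n-2$. Indeed, $Y$ contains a nondegenerate continuum, so $\dim_GY\ge1$ for every $G\ne0$. Hence $G_j(X)=0$ for $j\ge n-1$.

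Call a nonempty connected space $V$ **$X$-acyclic** if
$$\tilde H_i(V;G_j(X))=0\qquad\text{whenever } i<j.$$
By (F1) and universal coefficients, this is equivalent to $\dim_{H_i(V)}X\le i$ for all $i\ge1$.

**(F3)** Suppose $\pi\otimes G=\operatorname{Tor}(\pi,G)=0$. Then one of $\pi,G$ is torsion, and for each prime $p$ one of them is uniquely $p$-divisible. Moreover, for $k,m\ge1$,
$$\tilde H_*(K(\pi,k);G)=0\qquad\text{and}\qquad\tilde H_*(K(\pi,k)\wedge K(G,m);\mathbb Z)=0.$$

Indeed, a tensor product of two free chain complexes is acyclic exactly when, over each prime field, one of the factors is acyclic. Applied to free resolutions of $\pi$ and $G$, this gives the first assertion. The same criterion then gives the second, because $K(\pi,k)$ is $\mathbb Q$-acyclic when $\pi$ is torsion and $\mathbb F_p$-acyclic when $\pi$ is uniquely $p$-divisible.

### Extending maps

Below, $A$ denotes a closed subset of $X$.

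**(F4)** Let $f$ map $X$ to a finite simplicial complex. To each simplex $\sigma$ assign a subspace $F_\sigma$ of a space $F$, with $X\tau F_\sigma$ and with $F_\rho\subset F_\sigma$ for $\rho\subset\sigma$. Then a map $A\to F$ that sends each $A\cap f^{-1}(\sigma)$ into $F_\sigma$ extends to a map $X\to F$ that sends each $f^{-1}(\sigma)$ into $F_\sigma$.

To see this, extend over the sets $f^{-1}(\sigma)$ in order of increasing $\dim\sigma$.

**(F5)** Let $q:E\to R$ be a map to a connected space, and suppose its homotopy fibre $F$ satisfies $X\tau F$. Then $a:A\to E$ extends over $X$ whenever $qa$ does.

We may assume that $R$ is a simplicial complex and $q$ is a fibration. Apply (F4) with $f$ an extension of $qa$ and $F_\sigma=q^{-1}(\sigma)\simeq F$.

**(F6)** If $F$ is connected, $\pi_1F$ is abelian, and $\dim_{\pi_kF}X\le k$ for all $k\ge1$, then $X\tau F$.

Apply (F5) along the Postnikov tower of $F$ up to stage $d=\dim X$. The map from $F$ to that stage has a $d$-connected fibre, so (F5) applies to it as well.

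## 2. Two-cells suffice

**Lemma 1.** *Let $V$ be $X$-acyclic, and let $W$ be a simply connected space obtained from $V$ by attaching 2-cells. Then the homotopy fibre $F$ of $W\to W/V$ satisfies $X\tau F$.*

*Proof.* Both $W$ and $R_1=W/V$ are simply connected. So $F$ is connected and all the groups $\pi_k=\pi_kF$ are abelian. Fix $j$ and put $G=G_j(X)$. By (F1) and (F6), it suffices to prove
$$\pi_k\otimes G=0\ \text{ for } k<j,\qquad \operatorname{Tor}(\pi_k,G)=0\ \text{ for } k<j-1.\tag{1}$$

Take the Moore–Postnikov tower $W\to\cdots\to R_2\to R_1$. The fibre of $R_{k+1}\to R_k$ is $K(\pi_k,k)$. Regard $W\to R_k$ as an inclusion by using its mapping cylinder. Then $(R_k,W)$ is $k$-connected, and $H_{k+1}(R_k,W)\cong\pi_k$ by the relative Hurewicz theorem. Consider the statement
$$H_i(R_k,W;G)=0\quad\text{for all } i\le j.\tag{$*_k$}$$
The mapping cone of $W\to R_1$ is homotopy equivalent to $\Sigma V$. Since $V$ is $X$-acyclic, $(*_1)$ holds.

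Suppose $(*_k)$ holds and $k<j$. Taking $i=k+1$ gives $\pi_k\otimes G=0$. If $k<j-1$, taking $i=k+2$ also gives $\operatorname{Tor}(\pi_k,G)=0$. In that case $K(\pi_k,k)$ is $G$-acyclic by (F3). By the Serre spectral sequence, $R_{k+1}\to R_k$ then induces an isomorphism on $H_*(\,\cdot\,;G)$, so $(*_{k+1})$ holds. This proves (1) by induction. ∎

**Proposition 2.** *Let $\dim X\ge1$, and let $Z\subset\mathbb R^n$ be a compactum with $\dim X\times Z<n$. Every map $f:X\to\mathbb R^n$ can be approximated by a map with image in $C\cup L$, where $C,L\subset\mathbb R^n$ are compact polyhedra, $C\cap Z=\emptyset$ and $\dim L\le2$.*

*Proof.* Let $U\subset\mathbb R^n$ be nonempty, open and convex. Since $\dim Z\le n-2$, the set $U\setminus Z$ is nonempty and connected. Alexander duality gives
$$\tilde H_i(U\setminus Z;G)\cong H_c^{n-1-i}(U\cap Z;G).\tag{2}$$
So $U\setminus Z$ is $X$-acyclic by (F2).

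Triangulate a cube containing $f(X)$ with mesh less than $\epsilon$. Let $U_\sigma$ be the open $\epsilon$-neighbourhood of a simplex $\sigma$, and put $V_\sigma=U_\sigma\setminus Z$. For each $\sigma$ choose polygonal loops generating $\pi_1V_\sigma$. Attach abstract discs to $V=\mathbb R^n\setminus Z$ along all these loops, and call the result $W$. Define $r:W\to\mathbb R^n$ to be the inclusion on $V$ and a PL map into $U_\sigma$ on each disc chosen for $\sigma$.

Let $W_\sigma$ be the union of $V_\sigma$ and the discs chosen for $\sigma$ and its faces. It is simply connected, and $r(W_\sigma)\subset U_\sigma$. Let $F_\sigma$ be the space of pairs $(w,\omega)$, where $w\in W_\sigma$ and $\omega$ is a path in $W_\sigma/V_\sigma\subset W/V$ from the image of $w$ to the base point. Then $F_\rho\subset F_\sigma$ for $\rho\subset\sigma$, and $X\tau F_\sigma$ by Lemma 1.

Apply (F4) with $A=\emptyset$ and project to $W$. We obtain $\varphi:X\to W$ sending each $f^{-1}(\sigma)$ into $W_\sigma$. The map $r\varphi$ is $2\epsilon$-close to $f$. The compact set $\varphi(X)$ lies in the union of a compact polyhedron $C\subset V$ and finitely many discs. Let $L$ be the image of these discs under $r$. ∎

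## 3. Replacing a disc

Call a loop $\gamma:S^1\to M$ **removable** (for $X$) if $\gamma a$ extends over $X$ for every closed $A\subset X$ and every map $a:A\to S^1$. The name comes from the following observation.

**(R)** *Let $M^+$ be obtained from $M$ by attaching discs along removable loops. If a map $A\to M$ extends to $\varphi:X\to M^+$, then it extends to a map $X\to M$.*

By compactness we may assume there are finitely many discs. Choose a smaller closed disc $D$ inside each, and retract the complement of their interiors radially onto $M$. Each $\partial D$ maps by a removable loop, so the resulting map $\varphi^{-1}(\partial D)\to M$ extends over $\varphi^{-1}(D)$. This proves (R).

We use fibrewise localization in the following form [BK, M]. Let $M$ be a connected CW complex and $p$ a prime. The classifying map $M\to K(\pi_1M,1)$ factors as a map $\lambda:M\to M'$ followed by a fibration with simply connected fibre. The map $\lambda$ is an isomorphism on $\pi_1$, and for $k\ge2$ it induces the localization
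$$\pi_kM\longrightarrow\pi_kM\otimes\mathbb Z[1/p]=\pi_kM'.$$

**Lemma 3.** *Let $M$ be a connected CW complex with abelian fundamental group $G$. If $\dim_GX\le1$, then every loop in $M$ is removable.*

*Proof.* Let $\gamma$ represent $y\in G$, and let $a:A\to S^1$ be given. We may assume $y\ne0$. Write $G_j=G_j(X)$.

*Step 1: the order of $y$ is a power of a prime $p$.* The $p$-primary subgroup $T\ne0$ of $G$ is pure. So $G_j\otimes T$ embeds in $G_j\otimes G$, and $\operatorname{Tor}(G_j,T)$ embeds in $\operatorname{Tor}(G_j,G)$. By (F1), $\dim_TX\le1$. It follows that
$$G_j\text{ is uniquely $p$-divisible for } j\ge3,\qquad G_2\otimes\mathbb Z/p^\infty=0.\tag{3}$$
The first claim comes from (F3). The second holds because $G_2\otimes T=0$ and $T$ maps onto $\mathbb Z/p$ or onto $\mathbb Z/p^\infty$.

Let $\beta$ be the loop representing $y$ in the bar construction $BT=K(T,1)$. Then $\beta a$ extends over $X$. By compactness, the extension lies in $BT_0$ for a finite subgroup $T_0\subset T$ containing $y$. The loop $\gamma$ lifts to the covering of $M$ with group $T_0$. Replace $M$ by this covering, and form
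$$M\xrightarrow{\ \lambda\ }M'\longrightarrow BT_0$$
as above.

The obstructions to a section of $M'\to BT_0$ lie in the groups $H^{k+1}(T_0;\pi_kM')$ for $k\ge2$, with twisted coefficients. These groups vanish, since $|T_0|$ acts invertibly on the coefficients. So there is a section $s$. As $\lambda\gamma\simeq s\beta$, the map $\lambda\gamma a$ extends over $X$.

The homotopy fibre $F$ of $\lambda$ is connected. All its homotopy groups are $p$-primary torsion groups, and $\pi_1F=\pi_2M\otimes\mathbb Z/p^\infty$. By (3) and (F1), $\dim_{\pi_kF}X\le k$ for every $k\ge1$. So $X\tau F$ by (F6), and $\gamma a$ extends by (F5).

*Step 2: the general case.* Let $e\in H^2(X,A;\mathbb Z)$ be the obstruction to extending $a$. It generates a subgroup $\mathbb Z/d$, where $d=0$ is allowed. The pointwise power $a^d:A\to S^1$ extends over $X$.

Let $\bar G$ be $G$ modulo torsion. Since $H^2(X,A)\otimes G=0$, also $H^2(X,A)\otimes\bar G=0$. Since $\bar G$ is flat, $\mathbb Z/d\otimes\bar G=0$. Hence
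$$y=dy'+t_1+\dots+t_l$$
for some $y'\in G$ and some elements $t_i$ of prime power order.

Attach discs to $M$ along loops representing the $t_i$. These loops are removable by Step 1. In the resulting space, $\gamma a$ is homotopic to $\gamma'\circ a^d$, where $\gamma'$ represents $y'$. So it extends over $X$ as a map to that space. Now apply (R). ∎

*Proof of Theorem B.* Attach 2-cells to $V$ to obtain a simply connected complex $W$. The inclusion $V\to W$ factors through the homotopy fibre of $W\to W/V$. By Lemma 1, every map $A\to V$ therefore extends to a map $X\to W$. Since $\pi_1V=H_1(V)$, Lemma 3 and (R) finish the proof. ∎

A **box** is an affine copy $B\subset\mathbb R^n$ of $D^2\times D^{n-2}$, where $D^k=[-1,1]^k$. Its boundary contains the linked spheres $S^1=\partial D^2\times0$ and $S^{n-3}=0\times\partial D^{n-2}$.

**Lemma 4.** *Let $n\ge4$, let $B$ be a box, and suppose $\dim_GX\le1$. Given $a:A\to S^1$ and $y\in G=H^1(S^1;G)$, there is a compact polyhedron $E\subset B$ with $\dim E\le2$ and $E\cap\partial B=S^1$ such that:*

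1. *$a$ extends to a map $X\to E$;*
2. *$y$ extends to a class in $H^1(E;G)$;*
3. *$\pi_1(B\setminus E)$ is abelian.*

*Proof.* Take a connected 2-dimensional simplicial complex $M$ with $\pi_1M=G$ that contains $S^1$ as a subcomplex representing $y$. For example, add a mapping cylinder to a presentation complex of $G$. The identity in $\operatorname{Hom}(G,G)=H^1(M;G)$ restricts to $y$. By Lemma 3, $a$ extends to a map of $X$ into $M$, and hence into a finite subcomplex $E_0\supset S^1$.

Extend the inclusion $S^1\subset\partial B$ to a PL map $E_0\to B$ in general position, sending $E_0\setminus S^1$ into the interior. Let $E$ be its image. For $n\ge5$ this map is an embedding and $B\setminus E$ is simply connected, so we are done.

For $n=4$ the map identifies finitely many pairs of points. Up to homotopy this attaches arcs to $E_0$, so properties 1 and 2 still hold. The group $\pi_1(B\setminus E)$ is generated by finitely many meridians of 2-simplices of $E$, each joined to the base point by a path. Recall Casson's finger move [C]: push a small piece of one sheet along an arc and through another sheet. This creates two double points. It replaces the fundamental group of the complement by the quotient in which the two meridians joined by the arc commute. Make one such move for each pair of generators, along disjoint arcs. This gives property 3 and preserves properties 1 and 2. ∎

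## 4. The image of a generic map

Let $N$ be a countable CW complex. For each finite union $P\subset\mathbb R^n$ of closed cubes with rational vertices, choose one map $P\to N$ in each homotopy class. Call these countably many maps the **test maps** into $N$.

A map from a compact subset of $\mathbb R^n$ to $N$ extends over some such $P$. So a compactum $Z\subset\mathbb R^n$ satisfies $Z\tau N$ provided that, for every test map $P\to N$, its restriction to $P\cap Z$ extends over $Z$.

**Lemma 5** (Dranishnikov)**.** *Suppose $\dim Y\le n-2$ and $\dim_GY\le m$, where $m\ge1$. Let $P$ be a closed subset of a cube $Q\subset\mathbb R^n$. Every map $\alpha:P\to K(G,m)$ extends over $Q\setminus Z$ for some compactum $Z\subset Q\setminus P$ with $\dim Y\times Z<n$.*

*Proof.* Put $M=K(G,m)$ and $N_j=K(G_j(Y),n-1-j)$ for $0\le j\le n-2$. We claim that the join $M*N_j\simeq\Sigma(M\wedge N_j)$ is $(n-1)$-connected. It is simply connected, and its first possibly nonzero reduced homology group is $G\otimes G_j(Y)$, in degree $n+m-j$. This settles $j\le m$. For $j=m+1$ that group vanishes by (F1). For $j>m+1$ the join is acyclic by (F1) and (F3).

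List the test maps into all the $N_j$, restricted to $Q$, as $\beta_k:S_k\to N_{j(k)}$ for $k\ge1$. Starting with $P_0=P$ and $\alpha_0=\alpha$, we construct closed sets $P_k\subset Q$ and maps $\alpha_k:P_k\to M$.

Extend $\alpha_{k-1}$ over a closed neighbourhood of $P_{k-1}$ in $Q$. Choose $t:Q\to[0,1]$ equal to $0$ on $P_{k-1}$ and to $1$ outside that neighbourhood. In join coordinates, the formula $(1-t)\alpha_{k-1}+t\beta_k$ defines a map
$$P_{k-1}\cup S_k\longrightarrow M*N_{j(k)}.$$
By the claim it extends over $Q$. Write the extension as $(1-u)\alpha'+u\beta'$, where $\alpha'$ is defined on $\{u<1\}$ and $\beta'$ on $\{u>0\}$. Put $P_k=\{u\le\frac12\}$ and $\alpha_k=\alpha'|P_k$.

Then $P_{k-1}\subset\operatorname{int}_QP_k$, and $\alpha_k$ extends $\alpha_{k-1}$. Hence $Z=Q\setminus\bigcup_kP_k$ is compact, and the $\alpha_k$ together extend $\alpha$ over $Q\setminus Z$. At step $k$, the map $\beta'$ extends $\beta_k|S_k\cap Z$ over $Z$. So $Z\tau N_j$ for all $j$, and $\dim Y\times Z<n$ by (F2). ∎

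**Proposition 6.** *Let $n\ge4$ and $1\le\dim Y\le n-2$. Let $G$ be countable and $\dim_GY\le m$, where $m\ge1$. Then $\dim_Gg(Y)\le m$ for all $g$ in a dense $G_\delta$ subset of $C(Y,\mathbb R^n)$.*

*Proof.* Fix a test map $\alpha:P\to K(G,m)$. The set of maps $g$ for which $\alpha$ extends over $P\cup g(Y)$ is open. By Baire's theorem, it suffices to show that it is dense.

Given $g$, take a cube $Q$ containing $P\cup g(Y)$ in its interior, and take $Z$ from Lemma 5. By Proposition 2, after a small change of $g$ we have $g(Y)\subset C\cup L$. Here $C$ and $L$ are compact polyhedra with $\dim L\le2$, and we may arrange that $P\subset C\subset Q\setminus Z$. Thus $\alpha$ extends over $C$. If $m\ge2$, it extends over $C\cup L$, and we are done.

Let $m=1$. Triangulate $C\cup L$ with $C$ as a subcomplex. At an interior point of each 2-simplex not in $C$, choose a small box $B$ with $B\cap(C\cup L)=D^2\times0$. Take these boxes disjoint. The map $\alpha$ extends from $C$ over the 1-skeleton, and hence over $C\cup L$ minus the interiors of the boxes.

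On the circle $S^1$ of a box $B$, this extension defines a class $y\in H^1(S^1;G)$. Apply Lemma 4 to the compactum $g^{-1}(B)$, the map $g:g^{-1}(\partial B)\to S^1$, and $y$. Redefine $g$ on $g^{-1}(B)$ to be the resulting map into $E$. By property 2, $\alpha$ extends over $E$. Doing this in every box gives the required approximation. ∎

## 5. Proof of Theorem A

We may assume that $X$ and $Y$ are nonempty.

### Sufficiency

Let $\dim X\times Y<n$, and let $f:X\to\mathbb R^n$ and $g:Y\to\mathbb R^n$ be given. If $\dim X+\dim Y<n$, approximate $f$ and $g$ by maps into polyhedra of dimensions $\dim X$ and $\dim Y$, and use general position. Otherwise both dimensions are positive. By the remark after (F2), both are then at most $n-2$, and so $n\ge4$.

**Reduction to finitely many points.** Make three arbitrarily small changes.

1. By (F2), Proposition 6 and Baire's theorem, arrange that $\dim_{G_j(X)}g(Y)\le n-1-j$ for $0\le j\le n-2$. Then $\dim X\times g(Y)<n$.
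2. By Proposition 2, arrange that $f(X)\subset C\cup L$, where $C$ and $L$ are compact polyhedra, $C\cap g(Y)=\emptyset$ and $\dim L\le2$.
3. Approximate $g$ by a map into a compact polyhedron $N\subset\mathbb R^n\setminus C$ with $\dim N\le n-2$, in general position with respect to $L$.

Now $f(X)\cap g(Y)$ lies in the finite set $L\cap N$. At each point of this set, an open 2-simplex of $L$ crosses an open $(n-2)$-simplex of $N$ transversally. Surround these points by small disjoint boxes $B$ with
$$B\cap C=\emptyset,\qquad B\cap L=D^2\times0,\qquad B\cap N=0\times D^{n-2}.$$

**Removing one point.** Fix a box $B$ and put
$$X'=f^{-1}(B),\quad A=f^{-1}(\partial B),\qquad Y'=g^{-1}(B),\quad A'=g^{-1}(\partial B).$$
The maps $f$ and $g$ restrict to $a:A\to S^1$ and $b:A'\to S^{n-3}$. It suffices to extend $a$ and $b$ to maps $X'\to B$ and $Y'\to B$ with disjoint images.

Let $\iota_k$ generate $H^k(S^k)$, and set
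$$G=H^{n-2}(Y',A')=H_c^{n-2}\big(g^{-1}(\operatorname{int}B)\big),\qquad y=\delta b^*\iota_{n-3}\in G.$$
We may include $g^{-1}(\operatorname{int}B)$ in the chosen base of $Y$. Then $G$ is a summand of $G_{n-2}(Y)$, so $\dim_GX'\le1$ by (F2). Apply Lemma 4 to $X'$, $a$ and $y$. It gives a polyhedron $E$ and an extension $X'\to E$ of $a$. We show that $b$ extends to a map $Y'\to B\setminus E$.

By general position, $B\setminus E$ is $(n-4)$-connected, and its fundamental group is abelian by construction. The Hurewicz theorem and Alexander duality give
$$\pi:=\pi_{n-3}(B\setminus E)\cong H_{n-3}(B\setminus E)\cong H^2(E,S^1).$$
The sphere $S^{n-3}$ generates $H_{n-3}(\partial B\setminus S^1)\cong H^1(S^1)$. By naturality of duality, its class $c\in\pi$ corresponds to $\pm\delta\iota_1\in H^2(E,S^1)$.

Since $\dim Y'\le n-2$, the only obstruction to extending $b$ into $B\setminus E$ is the primary one. It is the image of $y\otimes c$ under the natural map $G\otimes\pi\to H^{n-2}(Y',A';\pi)$. On the other hand, the universal coefficient injection
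$$G\otimes\pi\cong G\otimes H^2(E,S^1)\hookrightarrow H^2(E,S^1;G)$$
sends $y\otimes c$ to $\pm\delta y$, where $y$ is now read as a class in $H^1(S^1;G)$. This coboundary is zero, because $y$ extends over $E$. Hence $y\otimes c=0$, and $b$ extends.

Doing this in each box makes the images of $f$ and $g$ disjoint. ∎

### Necessity

This direction is the theorem of Dranishnikov and West [DW]. For completeness we give a short derivation. Besides classical dimension theory, it uses the following result of [D1]: if $X\tau V$ for a compactum $X$ and a CW complex $V$, then $\dim_{\tilde H_i(V)}X\le i$ for all $i\ge0$.

Suppose $X$ and $Y$ admit no stable intersection in $\mathbb R^n$. Any map $Y\to\mathbb R^n$ can be pushed off any point: pair it with a constant map of $X$, separate the images, and translate slightly. So no such map has a stable value, and $\dim Y<n$. Likewise $\dim X<n$.

For each nonempty set $\mathcal U$ in a countable base of $C(X,\mathbb R^n)$, consider the maps $g$ whose image misses $f(X)$ for some $f\in\mathcal U$. They form a dense open subset of $C(Y,\mathbb R^n)$. By a theorem of Hurewicz, the maps with zero-dimensional fibres form a dense $G_\delta$ subset. Choose $g$ in all these sets, and put $Z=g(Y)$.

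The maps of $X$ that miss $Z$ are dense. Hence $X\tau(U\setminus Z)$ for every nonempty convex open set $U$: extend a given map into $U$, push it slightly off $Z$, and use homotopy extension. The quoted result and (F1) give $\tilde H_i(U\setminus Z;G_j(X))=0$ for $i<j$.

The sets $U\cap Z$ form a base of $Z$ closed under finite intersections. So (2) gives $\dim_{G_j(X)}Z\le n-1-j$ for all $j$, and $\dim X\times Z<n$ by (F2). Finally, $\mathrm{id}\times g:X\times Y\to X\times Z$ has zero-dimensional fibres, so it cannot lower dimension. Thus $\dim X\times Y<n$. ∎

## References

[BK] A. K. Bousfield and D. M. Kan, *Homotopy Limits, Completions and Localizations*, Lecture Notes in Math. 304, Springer, 1972.

[C] A. Casson, Three lectures on new infinite constructions in 4-dimensional manifolds, in *À la recherche de la topologie perdue*, Progr. Math. 62, Birkhäuser, 1986, 201–244.

[CSW] W. Chachólski, J. Scherer and K. Werndli, Homotopy excision and cellularity, *Ann. Inst. Fourier* 66 (2016), 2641–2665.

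[D1] A. N. Dranishnikov, Extension of mappings into CW-complexes, *Mat. Sb.* 182 (1991), 1300–1310.

[D2] A. N. Dranishnikov, On the mapping intersection problem, *Pacific J. Math.* 173 (1996), 403–412.

[D3] A. N. Dranishnikov, On the dimension of the product of two compacta and the dimension of their intersection in general position in Euclidean space, *Trans. Amer. Math. Soc.* 352 (2000), 5599–5618.

[D4] A. N. Dranishnikov, Cohomological dimension theory of compact metric spaces, arXiv:math/0501523.

[DL] J. Dydak and M. Levin, Extensions of maps to $M(\mathbb Z_m,1)$, arXiv:1310.1711.

[DR] A. N. Dranishnikov and D. Repovš, On unstable intersections of 2-dimensional compacta in Euclidean 4-space, *Topology Appl.* 54 (1993), 3–11.

[DRS] A. N. Dranishnikov, D. Repovš and E. V. Ščepin, On intersections of compacta in Euclidean space: the metastable case, *Tsukuba J. Math.* 17 (1993), 549–564.

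[DW] A. N. Dranishnikov and J. West, On compacta that intersect unstably in Euclidean space, *Topology Appl.* 43 (1992), 181–187.

[KL] J. Krasinkiewicz and K. Lorentz, Disjoint membranes in cubes, *Bull. Polish Acad. Sci. Math.* 36 (1988), 397–402.

[L] M. Levin, On compacta not admitting a stable intersection in $\mathbb R^n$, arXiv:1310.2091; published as On the unstable intersection conjecture, *Geom. Topol.* 22 (2018), 2511–2532. Our numbering and description of the proof refer to the 2013 preprint.

[M] J. P. May, Fibrewise localization and completion, *Trans. Amer. Math. Soc.* 258 (1980), 127–146.

[MR] D. McCullough and L. R. Rubin, Some $m$-dimensional compacta admitting a dense set of imbeddings into $\mathbb R^{2m}$, *Fund. Math.* 133 (1989), 237–245.

[ST] S. Spież and H. Toruńczyk, Moving compacta in $\mathbb R^m$ apart, *Topology Appl.* 41 (1991), 193–204.
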